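# A short proof of FDR control for selectively traversed accumulation rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei, Ramdas and Fithian state that their interactive procedure STAR controls the false discovery rate (FDR) for every bounded non-decreasing accumulation function. We give a short proof of FDR control that compares the actual run of the procedure with one other run, in which the oracle understates a single number. It needs no martingale, exchangeability or optional stopping. For two-valued accumulation functions, which include the one used throughout their main text, it yields the original theorem with no further assumption. For general accumulation functions the original statement is false: the FDR can be arbitrarily close to one. Among accumulation functions vanishing at zero, the statement holds exactly for the two-valued ones. The same proof covers every accumulation function once the summands of the false discovery estimate are randomly rounded.

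*Keywords:* accumulation test, false discovery rate, interactive multiple testing, leave-one-out, masking

## 1. Introduction

An interactive testing procedure lets an analyst study part of the data before deciding what to examine next. Its error guarantee must therefore hold against every use of the information released. Such guarantees are usually proved by following that information through time and showing that a suitable ratio is a supermartingale. This is delicate, because quantities that are harmless separately can together disclose what was meant to stay hidden.

We work with hypotheses $H_1,\ldots,H_n$, their $p$-values $p_i$ and covariates $x_i$. Write $\mathcal H_0\subseteq[n]$ for the true nulls. A rejection set $\mathcal R$ has false discovery proportion $\mathrm{FDP}(\mathcal R)=|\mathcal R\cap\mathcal H_0|/\max\{1,|\mathcal R|\}$, whose mean is the FDR (Benjamini & Hochberg, 1995). In the selectively traversed accumulation rules (STAR) of Lei, Ramdas & Fithian (2021), the analyst prunes a candidate rejection set while seeing masked $p$-values, the discarded $p$-values and a running estimate of the FDP. Their Theorem 1 asserts FDR control for every pruning rule and every accumulation function.

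This note gives a short, self-contained proof. It cannot reach the statement as printed, because that statement is false (Section 3). We prove it for two-valued accumulation functions, keeping arbitrary masks, constraints and update rules, non-identical null densities, and the conditional form of the conclusion. The same argument handles all other accumulation functions after a rounding step. We also show that, among accumulation functions vanishing at zero, the two-valued ones are the only ones for which the printed statement is true.

The original argument introduces auxiliary Bernoulli variables, following Li & Barber (2017), enlarges the analyst's filtration, and invokes Lemma 2 of Lei & Fithian (2018). That lemma carries the difficulty. Its proof, adapted from Barber & Candès (2019), needs a reduction to identically distributed variables, a supermartingale, optional stopping and a binomial calculation. Our proof uses none of these.

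Our argument descends from the leave-one-out proof for knockoffs by Barber, Candès & Samworth (2020), from which we take the weights and the way they are summed. They note that the stopping rule may use the sum of the hidden signs, but their ordering is fixed by the masked data. Gui, Small & Ren (2026) give a leave-one-out proof for an adaptive ordering, which may use the unmasked signs but not the running counts. Deng & Fu (2026) compare three proofs for the non-interactive case. The leave-one-out proofs introduce a perturbed stopping time for each hypothesis, and these times must then be related to each other. We instead treat the total announced by the oracle as a free input of the procedure. The perturbed runs that matter are then one run by definition, and the ordering may depend on the running sum, as STAR requires.

## 2. Selectively Traversed Accumulation Rules

### 2.1. The framework

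Fix $\alpha\in(0,1)$. An *accumulation function* is a non-decreasing $h:[0,1]\to[0,\infty)$ with $\int_0^1h=1$. A *masking function* for $h$ is a measurable $g$ such that

$$
E\{h(U)\mid g(U)\}=1\quad\text{almost surely, for } U\sim U[0,1]. \tag{1}
$$

Call $Y_i=h(p_i)$ the *charge* of hypothesis $i$. STAR starts from $\mathcal R_0=[n]$. At step $t$ an oracle computes

$$
\widehat{\mathrm{FDP}}_t=\frac{h(1)+\sum_{i\in\mathcal R_t}Y_i}{1+|\mathcal R_t|}. \tag{2}
$$

If $\widehat{\mathrm{FDP}}_t\le\alpha$ or $\mathcal R_t=\emptyset$, the procedure stops and rejects $\mathcal R_t$; we call this step $\tau$. Otherwise the analyst picks $\mathcal R_{t+1}\subsetneq\mathcal R_t$, measurably with respect to

$$
\mathcal F_t=\sigma\Big(\{x_i,g(p_i)\}_{i=1}^n,\ (p_i,Y_i)_{i\notin\mathcal R_t},\ \sum_{i\in\mathcal R_t}Y_i\Big). \tag{3}
$$

A structural constraint $\mathcal R_{t+1}\in\mathcal K$ only narrows her choice, so a bound for all update rules covers all constraints. Our examples use no constraint and no covariates.

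We call $h$ *two-valued* if it takes at most two values outside a Lebesgue null set. The SeqStep functions $h(p)=1\{p\ge\lambda\}/(1-\lambda)$ of Barber & Candès (2015) are two-valued.

*Rounded STAR* is the same protocol run with the charges

$$
Y_i=h(1)\,1\{U_i\le h(p_i)/h(1)\}, \tag{4}
$$

where the oracle privately draws independent uniform variables $U_i$, independently of the data. These are the auxiliary variables of the original proof, moved into the procedure. For SeqStep functions, rounding almost surely changes nothing.

The only fact about masking that we need is Proposition 1 of Lei et al. (2021). Appendix A.1 gives a shorter proof of it.

**Proposition 1.** *If $p$ has a non-decreasing density and (1) holds, then $E\{h(p)\mid g(p)\}\ge1$ almost surely.*

### 2.2. False discovery rate control

**Theorem 1.** *Suppose that, conditionally on the covariates,*

- **A1.** *the null $p$-values are independent of one another and of the non-null $p$-values;*
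- **A2.** *every null $p$-value has a non-decreasing density, not necessarily the same one.*

*Let $g$ satisfy (1), and run either*

- *(i) STAR with a two-valued accumulation function, or*
- *(ii) rounded STAR with any accumulation function.*

*Then, for every update rule,*

$$
E\big[\mathrm{FDP}(\mathcal R_\tau)\mid\{x_i,g(p_i)\}_{i=1}^n\big]\le\alpha\quad\text{almost surely},
$$

*and hence $\mathrm{FDR}\le\alpha$.*

Assumptions A1 and A2 are those of the original theorem. The proof, in Appendix A.2, rests on one observation. While hypothesis $i$ stays masked, its charge affects the procedure only through the total $S=\sum_jY_j$. If null charges take two values $a<b$, then lowering any high null charge turns $S$ into the same number $S-(b-a)$. So only two runs need to be considered.

### 2.3. Other accumulation functions

Call a masking function *informative* if it reveals whether $p$ lies in some interior interval. That is, $g^{-1}(D)=(q,r)$ for some measurable $D$ and some $0<q<r<1$.

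The masks constructed in Theorem 2 of Lei et al. (2021) are informative. They have the form $\min\{p,s(p)\}$, with $s$ a continuous decreasing bijection of $[0,1]$, so $\{g>q\}$ is an interior interval for small $q>0$. A simpler example is the indicator of an interior interval on which $h$ averages one. Such an interval exists because $p\mapsto\int_0^p(h-1)$ is continuous and vanishes at $0$ and $1$.

**Theorem 2.** *Let $h$ be an accumulation function with $h(0)=0$ that is not two-valued, and let $g$ be any informative masking function for $h$. For every $\alpha\in(0,1)$ there are independent $p$-values, with uniform nulls, and an update rule for which unrounded STAR has $\mathrm{FDR}>\alpha$.*

The proof is in Appendix A.3. The theorem applies to the truncated versions of ForwardStop (G'Sell et al., 2016) and HingeExp (Li & Barber, 2017) in the supplement of Lei et al. (2021). Theorem 2 and the next two sections explain the scope of Theorem 1 and are not used in its proof.

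## 3. Example 1: recovering the masked $p$-values

Take $h(p)=2p$ and $g(p)=\min\{p,1-p\}$. Condition (1) holds because $h(p)+h(1-p)=2$. Let all hypotheses be null, with independent uniform $p$-values. With $\epsilon_i=\operatorname{sign}(p_i-1/2)$,

$$
\sum_{i=1}^nh(p_i)=n+\sum_{i=1}^n\epsilon_i\{1-2g(p_i)\}.
$$

The variables $1-2g(p_i)$ are independent and atomless, so their $2^n$ signed sums are almost surely distinct. The masks and the total therefore determine every $\epsilon_i$. Thus $\mathcal F_0$ almost surely determines every $p$-value.

The analyst may now choose $\mathcal R_1=\{i<n:p_i\le\alpha/4\}$, followed if necessary by $\mathcal R_2=\emptyset$. Then $K=|\mathcal R_1|$ is $\mathrm{Bin}(n-1,\alpha/4)$. Whenever $K\ge4/\alpha$,

$$
\widehat{\mathrm{FDP}}_1\le\frac{2+\alpha K/2}{1+K}\le\alpha .
$$

On this event the procedure rejects a non-empty set of nulls at step 0 or step 1. Hence

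$$
\mathrm{FDR}\ge P(K\ge4/\alpha)\to1\qquad(n\to\infty).
$$

For $\alpha=0.1$ and $n=4001$, Chebyshev's inequality already gives $\mathrm{FDR}>0.97$. Every assumption of the original theorem is satisfied.

The gap in the original proof has the same cause. Lemma 2 of Lei & Fithian (2018) concerns a filtration that knows only the sum of the hidden Bernoulli variables. It is restated for any larger filtration, and then applied to one containing both the labelled masks and the unordered set of hidden null $p$-values. With the mask above, these identify each hidden $p$-value.

## 4. Example 2: withholding the running sum

Keeping the running sum from the analyst does not restore the guarantee. Let $h$ equal $0$, $1$ and $2$ on $[0,1/3)$, $[1/3,2/3]$ and $(2/3,1]$ respectively. Take $g(p)=\min\{p,1-p\}$, which again satisfies (1), and $\alpha=1/2$. Let the first $N>600$ hypotheses be independent uniform nulls, followed by $591$ non-nulls with $p_i=0$.

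Call an index $i\le N$ *central* if $g(p_i)\ge1/3$, and *outer* otherwise. Given the masks, central charges equal $1$, and outer charges are independently $0$ or $2$ with equal probability. If there are fewer than $500$ central or fewer than $100$ outer indices, put $\mathcal R_1=\emptyset$. Otherwise use the following sets, which depend on the masks alone:

- $\mathcal R_1$ consists of the first $500$ central indices, the first $100$ outer indices and the last $591$ indices;
- $\mathcal R_2$ consists of the same $500$ central indices and the last $503$ indices.

With $K\sim\mathrm{Bin}(100,1/2)$ counting the charges equal to $2$ in $\mathcal R_1$,

$$
\widehat{\mathrm{FDP}}_1=\frac{502+2K}{1192},\qquad \widehat{\mathrm{FDP}}_2=\frac{502}{1004}=\frac12 .
$$

So the procedure stops by step 2, and by step 1 if $K\le47$. Every value of $K$ has probability below $0.08$, so symmetry gives $P(K\le47)>(1-5\times0.08)/2=0.3$. Stopping at step 0 only increases the FDP, since $N/(N+591)>600/1191$. The conditional FDR is therefore at least

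$$
0.3\times\frac{600}{1191}+0.7\times\frac{500}{1003}>0.50008 .
$$

The required central and outer indices exist with probability tending to one as $N\to\infty$. So the unconditional FDR also exceeds $1/2$ for large $N$.

## 5. Discussion

*Weaker assumptions.* The proof of Theorem 1 uses A1 and A2 only through inequality (5) below. It is therefore enough that each null $p$-value have a non-decreasing density given the covariates and all other $p$-values. The stopping rule may also be any rule based on (3) that rejects a non-empty set only when (2) is at most $\alpha$. This covers constraints that the analyst revises during the analysis.

*Limits of the results.* Rounding introduces external randomness, which masking was designed to avoid. An analyst who wants a deterministic procedure can use a SeqStep function. We have not classified the remaining pairs $(h,g)$ for unrounded STAR, where $h$ is not two-valued and either $h(0)>0$ or $g$ is not informative. Our counterexamples use the masks to choose the ordering, so they do not affect the fixed-order accumulation tests of Li & Barber (2017).

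## References

Barber, R. F. & Candès, E. J. (2015). Controlling the false discovery rate via knockoffs. *Ann. Statist.* **43**, 2055–85.

Barber, R. F. & Candès, E. J. (2019). A knockoff filter for high-dimensional selective inference. *Ann. Statist.* **47**, 2504–37.

Barber, R. F., Candès, E. J. & Samworth, R. J. (2020). Robust inference with knockoffs. *Ann. Statist.* **48**, 1409–31.

Benjamini, Y. & Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. *J. R. Statist. Soc. B* **57**, 289–300.

Deng, M. & Fu, Y. (2026). The randomized BH procedure: a generalized framework encompassing conformal and competition tests. arXiv:2607.07245.

G'Sell, M. G., Wager, S., Chouldechova, A. & Tibshirani, R. (2016). Sequential selection procedures and false discovery rate control. *J. R. Statist. Soc. B* **78**, 423–44.

Gui, Y., Small, D. S. & Ren, Z. (2026). Adaptive discovery of effect modification in matched observational studies. arXiv:2605.09741.

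Lei, L. & Fithian, W. (2018). AdaPT: an interactive procedure for multiple testing with side information. *J. R. Statist. Soc. B* **80**, 649–79.

Lei, L., Ramdas, A. & Fithian, W. (2021). A general interactive framework for false discovery rate control under structural constraints. *Biometrika* **108**, 253–67. Statements and numbering are cited from arXiv:1710.02776.

Li, A. & Barber, R. F. (2017). Accumulation tests for FDR control in ordered hypothesis testing. *J. Am. Statist. Assoc.* **112**, 837–49.

## Appendix A. Technical Proofs

### A.1. Proof of Proposition 1

We use the standard single-crossing argument. Since $h$ is non-decreasing with integral one, there is $p_*\in(0,1)$ with $h\le1$ to its left and $h\ge1$ to its right. The density $f$ is non-decreasing, so $(h-1)f\ge(h-1)f(p_*)$. For any measurable $D$, condition (1) then gives

$$
E\big[\{h(p)-1\}1\{g(p)\in D\}\big]=\int_{g^{-1}(D)}(h-1)f\ \ge\ f(p_*)\int_{g^{-1}(D)}(h-1)=0.\qquad\square
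$$

### A.2. Proof of Theorem 1

In both cases there are constants $0\le a<1\le b\le h(1)$ such that every null charge lies in $\{a,b\}$ almost surely. In case (ii) they are $a=0$ and $b=h(1)$. Let $\mathcal A$ and $\mathcal B$ be the sets of nulls with charge $a$ and charge $b$.

For a null $i$, let $\mathcal G_i$ be generated by all covariates, $g(p_i)$ and $(p_j,Y_j)_{j\ne i}$. By A1, A2 and Proposition 1,

$$
E(Y_i\mid\mathcal G_i)=E\{h(p_i)\mid g(p_i),x_1,\ldots,x_n\}\ge1. \tag{5}
$$

Write $E_*$ for expectation given $\{x_j,g(p_j)\}_{j=1}^n$. These variables are measurable with respect to every $\mathcal G_i$.

*The total as an input.* The running sum in (2) and (3) equals $S-\sum_{j\notin\mathcal R_t}Y_j$, where $S=\sum_{j=1}^nY_j$. For real $z$, let $\mathcal R(z)$ be the rejection set obtained when the oracle uses $z$ in place of $S$ at every step. This is well defined: each update is a measurable function of the variables in (3), and if it fails to return a strict subset on some input, we let it return $\emptyset$ there. Put

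$$
\mathcal R=\mathcal R(S)=\mathcal R_\tau,\qquad \mathcal R'=\mathcal R(S-b+a),\qquad X=\frac{|\mathcal R\cap\mathcal A|}{1+|\mathcal R\cap\mathcal B|}.
$$

*Bounding the mean of $X$.* For a null $i$, define

$$
z_i=a+\sum_{j\ne i}Y_j,\qquad W_i=\frac{1\{i\in\mathcal R(z_i)\}}{1+|\mathcal R(z_i)\cap(\mathcal B\setminus\{i\})|}.
$$

The weight $W_i$ is $\mathcal G_i$-measurable. Indeed, to compute it we run the procedure with input $z_i$ and return $0$ as soon as $i$ is discarded, so $(p_i,Y_i)$ is never unmasked.

Now $\mathcal R(z_i)=\mathcal R$ for all $i\in\mathcal A$, and $\mathcal R(z_i)=\mathcal R'$ for all $i\in\mathcal B$. Therefore

$$
\sum_{i\in\mathcal A}W_i=X,\qquad \sum_{i\in\mathcal B}W_i=\sum_{i\in\mathcal R'\cap\mathcal B}\frac1{|\mathcal R'\cap\mathcal B|}\le1 .
$$

Together with (5), this gives

$$
0\ \le\ E_*\sum_{i\in\mathcal H_0}(Y_i-1)W_i\ \le\ (b-1)-(1-a)E_*X. \tag{6}
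$$

*Bounding the FDP.* If $\mathcal R\ne\emptyset$, then $\widehat{\mathrm{FDP}}_\tau\le\alpha$. Dropping the non-null charges from (2) and using $h(1)\ge b$,

$$
\mathrm{FDP}(\mathcal R)\le\frac{1+|\mathcal R\cap\mathcal H_0|}{1+|\mathcal R|}
\le\alpha\,\frac{1+|\mathcal R\cap\mathcal A|+|\mathcal R\cap\mathcal B|}{b+a|\mathcal R\cap\mathcal A|+b|\mathcal R\cap\mathcal B|}
=\alpha\,\phi(X),
$$

where $\phi(x)=(1+x)/(b+ax)$. The bound $\mathrm{FDP}(\mathcal R)\le\alpha\phi(X)$ is trivial if $\mathcal R=\emptyset$. The function $\phi$ is increasing and concave on $[0,\infty)$, and is linear in the usual case $a=0$. By Jensen's inequality and (6),

$$
E_*\,\mathrm{FDP}(\mathcal R)\le\alpha\,\phi\Big(\frac{b-1}{1-a}\Big)=\alpha.\qquad\square
$$

### A.3. Proof of Theorem 2

*Two classes of nulls.* Let $I=(q,r)$ be an interval revealed by $g$. By (1), $h(U)$ has mean one both given $U\in I$ and given $U\notin I$. Let $\sigma_1^2$ and $\sigma_2^2$ be the respective conditional variances, and set $\psi(y)=\{y-h(q)\}\{y-h(r)\}$. By monotonicity, $\psi\circ h\le0$ on $I$ and $\psi\circ h\ge0$ off $I$. Taking conditional means,

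$$
\sigma_1^2+\psi(1)\le0\le\sigma_2^2+\psi(1).
$$

Equal variances would force $\psi\circ h=0$ almost everywhere, making $h$ two-valued. Hence $\sigma_1^2<\sigma_2^2$.

*The testing problem.* Write $c=h(1)\ge1$ and fix a positive integer $k$. Take

- $N>2k$ independent uniform nulls;
- $M=\lceil c(2k+1)/\alpha\rceil$ non-nulls with $p_i=0$, and so with charge $0$;
- $L$ non-nulls with $p_i=1$, where $L>\alpha(1+L+M+N)$.

The procedure cannot stop while the last $L$ hypotheses all remain.

Let $\mathcal E$ be the event that at least $k$ null $p$-values lie in $I$ and at least $k$ lie outside it. On $\mathcal E$, let $\mathcal C_1$ and $\mathcal C_2$ consist of the first $k$ nulls of each kind. The event and both sets are determined by the masks. Given $\mathcal E$, the charges in $\mathcal C_1$ and $\mathcal C_2$ form two independent random samples with mean one and variances $\sigma_1^2$ and $\sigma_2^2$.

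*The update rule.* Off $\mathcal E$, discard everything. On $\mathcal E$, first discard all nulls outside $\mathcal C_1\cup\mathcal C_2$. The running sum minus $cL$ is then the total charge of $\mathcal C_1\cup\mathcal C_2$. If this is less than $2k$, set $\mathcal C=\mathcal C_1\cup\mathcal C_2$. Otherwise discard $\mathcal C_2$ and set $\mathcal C=\mathcal C_1$. In either case the running sum now reveals the average charge $\bar Y$ of $\mathcal C$.

Finally, keep only $\mathcal C$ and enough zero-charge non-nulls to make a set of size

$$
m=\max\big\{|\mathcal C|,\ \lfloor(c+|\mathcal C|\bar Y)/\alpha\rfloor\big\}.
$$

The choice of $M$ makes this possible. The estimate (2) equals $(c+|\mathcal C|\bar Y)/(1+m)\le\alpha$, so the procedure stops with $\mathrm{FDP}=|\mathcal C|/m$. Consequently, on $\mathcal E$,

$$
\alpha/\mathrm{FDP}\le\bar Y+c/k+1\{\bar Y<\alpha\}. \tag{7}
$$

*The error rate.* Work conditionally on $\mathcal E$. Let $\xi_j=k^{-1/2}\sum_{i\in\mathcal C_j}(Y_i-1)$ for $j=1,2$. Then

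$$
k^{1/2}(\bar Y-1)=\xi_1+\tfrac12(\xi_2-\xi_1)\,1\{\xi_1+\xi_2<0\}.
$$

The second moments of this variable are bounded in $k$. It is therefore uniformly integrable, and $P(\bar Y<\alpha\mid\mathcal E)=O(1/k)$.

By the central limit theorem, $(\xi_1,\xi_2)$ converges in law to independent centred normal variables $(Z_1,Z_2)$ with variances $\sigma_1^2$ and $\sigma_2^2$. Here $P(Z_1+Z_2=0)=0$, and

$$
E(Z_2-Z_1\mid Z_1+Z_2)=\frac{\sigma_2^2-\sigma_1^2}{\sigma_1^2+\sigma_2^2}(Z_1+Z_2).
$$

It follows that

$$
k^{1/2}E(\bar Y-1\mid\mathcal E)\ \longrightarrow\ -\frac{\sigma_2^2-\sigma_1^2}{2\{2\pi(\sigma_1^2+\sigma_2^2)\}^{1/2}}<0 .
$$

By (7), we can fix $k$ so large that $E(\alpha/\mathrm{FDP}\mid\mathcal E)<1$. Jensen's inequality then gives $E(\mathrm{FDP}\mid\mathcal E)>\alpha$. This conditional mean does not depend on $N$ or $L$, and $P(\mathcal E)\to1$ as $N\to\infty$. Hence $\mathrm{FDR}>\alpha$ for large $N$. $\square$
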